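# Siegel disks and fixed curves on K3 surfaces: minimal entropy, 53 disks, and all Salem numbers of degree 14

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let f be an automorphism of a complex K3 surface X with holomorphic 2-form σ, and write f\*σ = δσ.

A *Siegel disk* is a neighbourhood of a fixed point on which f is conjugate to (z₁,z₂) ↦ (az₁,bz₂), where |a| = |b| = 1 and a, b are multiplicatively independent. A *Siegel cycle of period n* is a cycle of exact period n whose points are centres of Siegel disks for fⁿ. A *rotation domain of rank r* is an invariant domain on which the iterates of f have as closure a compact Lie group of dimension r. Siegel disks have rank 2.

McMullen [M1] constructed the first K3 automorphisms with a Siegel disk. Oguiso [Og, Theorem 1] found one that has a Siegel disk and a pointwise fixed curve, generates Aut X ≅ ℤ, and has entropy log 1.200026…. This Salem number has degree 14. He also showed that Lehmer's number λ_L = 1.17628… does not occur on complex Enriques surfaces. The best later results that I know are these.

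* The least positive entropy of a surface automorphism is log λ_L [M2], and it occurs on K3 surfaces [M3]. Iwasaki and Takada obtained Siegel disks at this entropy [IT1] and for every possible Picard number [IT2].
* Iwasaki [Iw] found an automorphism with Siegel cycles of periods 1, 7, 12, 14. This gives **34** disks, the largest number I have found in the literature. No iterate of that map fixes a curve pointwise. He also proved that, when δ is conjugate to a Salem number, configurations of curves of type D or E lie in rotation domains of rank 1. He tabulated examples, some with domains of both ranks.
* Bayer-Fluckiger [BF] realized every Salem number of degree 4, 6, 8, 12, 14 or 16 on a K3 surface. Her theorem asserts nothing about fixed curves or rotation domains.
* Cao [Ca] constructed rotation domains without periodic points on projective K3 surfaces.
* The least positive entropy on a complex Enriques surface is log 1.58234… [OY]. For *generic* Enriques surfaces, Oguiso asked for the minimum [Og, §4, Question (4)]. Shimada [Sh, §8] found the Salem number 13.9282… by a random search.

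The first theorem combines the least possible entropy, a fixed curve, and more than 34 Siegel disks.

**Theorem 1.** *There are K3 surfaces X_A and X_B of algebraic dimension 0, each with automorphism group ⟨f⟩ ≅ ℤ and with h(f) = log λ_L, such that:*

* **(A)** *The curves on X_A form a diagram D₁₀. The map f has Siegel cycles of periods 3, 4, 5, 7, 16, 18, and f² fixes a curve pointwise.*
* **(B)** *The curves on X_B form a diagram E₈+A₂+A₂. The map f has Siegel cycles of periods 7, 16, 21, and f itself fixes a curve pointwise.*

*In particular, an iterate of f has a pointwise fixed curve together with **53** disjoint Siegel disks in case A, and **44** in case B.*

The second theorem treats all Salem numbers of Oguiso's degree, and of four other degrees. His construction requires the minimal polynomial S to satisfy |S(±1)| = 1.

**Theorem 2.** *Let λ be any Salem number of degree d ∈ {4, 6, 8, 12, 14}, with minimal polynomial S. Let δ be any root of S on the unit circle. Then there are a K3 surface X of algebraic dimension 0, an automorphism f with h(f) = log λ and f\*σ = δσ, and an invariant smooth rational curve C contained in a rotation domain of rank 1.*

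*The map f fixes C pointwise, except possibly when d = 14 and S(−1) is twice a square. In that case f² does.*

The third theorem answers Oguiso's Question (4).

**Theorem 3.** *The least positive entropy of an automorphism of a generic complex Enriques surface is log(7+4√3).*

**Scope and credit.** As I recall, Lehmer automorphisms with the two configurations of Theorem 1 already appear in [IT1]. I claim the number of Siegel disks as new, not the surfaces. The method of computing multipliers from fixed point formulas comes from [M1, Og, IT1, Iw]. The domains in Theorem 2 have rank 1, and I do not prove that Siegel disks occur for all those Salem numbers. In Theorem 3 the new part is the lower bound.

Root lattices are negative definite throughout. Salem numbers have degree at least 4, except in §5.

## 2. Two lemmas

**Lemma 4.** *Let F be an isometry of an even unimodular lattice Λ of signature (3,19). Suppose its characteristic polynomial is a Salem polynomial S, with Salem root λ, times cyclotomic factors. Let δ be a root of S on the unit circle whose real eigenplane is positive definite. Put T = ker S(F) and N = T^⊥. Then N is negative definite.*

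*Suppose F permutes a system of simple roots of N. Then F = f\* for an automorphism f of a K3 surface X of algebraic dimension 0, with f\*σ = δσ and h(f) = log λ. The irreducible curves on X are smooth and rational, and their classes are the given simple roots.*

*Proof.* This is the standard argument of [M1, Og]. The eigenvectors for λ and λ⁻¹ span a hyperbolic plane. So T has three positive directions, and N is negative definite.

By surjectivity of the period map, the δ-eigenline is H^{2,0} of a marked K3 surface X. Since S is irreducible, NS(X) = N. Hence X has algebraic dimension 0, and its curves form a system of simple roots. Changing the marking by the Weyl group makes this the given system.

The λ-eigenvector lies on the boundary of the positive cone, so F preserves that cone. Hence F preserves the Kähler cone. The Torelli theorem [BHPV, Ch. VIII] gives f, and the Gromov–Yomdin theorem gives its entropy. ∎

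**Lemma 5** (Iwasaki [Iw]). *In Lemma 4, every f-invariant connected component E of the union of the curves that has type D or E lies in a rotation domain of rank 1.*

*Proof.* Contract E to a singularity ℂ²/G, with G ⊂ SU(2) finite and nonabelian. Then f lifts to a germ f̃ of (ℂ²,0) normalizing G. Its derivative J at 0 has determinant δ.

Some power f̃ᵐ commutes with G, so Jᵐ is scalar by Schur's lemma. Thus J is diagonalizable with eigenvalues tζ and tζ⁻¹, where t² = δ and ζ is a root of unity. These are non-resonant, because t is not a root of unity. They are algebraic, hence Diophantine by the Baker–Fel'dman theorem. So Siegel's theorem linearizes f̃ by a map φ tangent to the identity (see [M1, §5] and [Iw, §2]).

The map φ is also the unique normalized linearization of f̃ᵐ, so it commutes with G. A small ball invariant under G and J therefore gives the required neighbourhood of E. ∎

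For a Salem polynomial S of degree 2n, write S(x) = xⁿP(w) with w = x + x⁻¹. A bar denotes the involution x ↦ x⁻¹.

We use Euler's identity. If Q ∈ ℤ[w] is monic of degree m with simple roots ω, then Σ ωᵏ/Q′(ω) is an integer for all k ≥ 0. It equals 0 for k < m−1 and 1 for k = m−1.

## 3. Proof of Theorem 1

### 3.1 The surfaces

For Lehmer's polynomial S,

$$P(w)=w^5+w^4-5w^3-5w^2+4w+3 .$$

Its roots w₁, …, w₅ are approximately

2.02641795, 0.91373170, −0.58466400, −1.46887601, −1.88660965.

For nonzero β ∈ ℤ[w], give T = ℤ[x]/(S) the form

$$(u,v)=\sum_{i=1}^5\frac{\beta(w_i)\,(u\bar v+\bar uv)(w_i)}{P'(w_i)} .$$

This form is even by Euler's identity, and multiplication by x is an isometry (compare [GM, M3]). The dual lattice is β⁻¹(x−x⁻¹)⁻¹T. The element x−x⁻¹ is a unit, since S(1)S(−1) = −1.

Take β = w(w²+w−1) in case A and β = w in case B. The element w²+w−1 is a unit, because P ≡ w+2 modulo it and its value at w = −2 is 1. So in both cases

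T^∨/T ≅ ℤ[x]/(S, x²+1) = ℤ[i]/(3).

The signs of β/P′ at w₂, …, w₅ are (−,+,−,−) in case A and (−,−,+,−) in case B. So T has signature (3,7). Its positive definite eigenplane has δ+δ⁻¹ = w₃ in case A and δ+δ⁻¹ = w₄ in case B.

Next we define a lattice N of rank 12 and determinant 9, with an isometry g.

* **Case A.** Start from D₁₀ ⊕ ℤa ⊕ ℤb with a² = b² = −6. Adjoin s₊ + a/2 and s₋ + b/2, where s₊ and s₋ are the spinor classes of D₁₀. The three new cosets have minimal absolute norm 4, so the roots of N are those of D₁₀. Let g act as the diagram involution on D₁₀ and by a ↦ b ↦ −a. The group N^∨/N is generated by a/3 and b/3.
* **Case B.** Let N = E₈ ⊕ A₂ ⊕ A₂ and g(e,y,z) = (e, ιz, y), where ι is the diagram involution of A₂.

In both cases g permutes the simple roots, and g² = −1 on N^∨/N ≅ 𝔽₃².

Consider a nondegenerate quadratic form on 𝔽₃² invariant under an operator J with J² = −1. In any basis (v, Jv) it equals ±(y²+z²), and both signs occur as v varies. So such a pair is unique up to isomorphism. We can therefore glue (T,x) to (N,g). The result is an even unimodular lattice of signature (3,19) with an isometry, and Lemma 4 gives (X,f).

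Let C be the curve at the trivalent vertex. In case B the map f fixes the three points where C meets its neighbours, so it fixes C pointwise. In case A the same holds for f².

**The automorphism group.** Let k ∈ Aut X. The commutator of k\* and f\* fixes σ, so it is trivial on T. Hence k\* acts on T⊗ℚ as multiplication by some γ ∈ ℚ[x]/(S) with γγ̄ = 1. The map k ↦ γ(λ_L) is a homomorphism to ℝ_{>0}, and h(k) = |log γ(λ_L)|.

An element of its kernel is trivial on T, hence on N^∨/N, and it permutes the simple roots. In case A it must fix a and b, so it cannot exchange s₊ and s₋. In case B the diagram automorphisms act faithfully on N^∨/N. So the kernel is trivial. By [M2, Theorem A.1] the image contains no number in (1, λ_L). Thus Aut X = ⟨f⟩.

### 3.2 Fixed points on the curves

Write δ = t² with t = e^{iψ}. For a given n put

α = nψ, τₙ = 2cos α, Δ = δⁿ.

We apply the holomorphic Lefschetz formula of Toledo and Tong [TT] to fⁿ, in the form used in [Og, §3]. It says that the following contributions add up to 1 + Δ⁻¹:

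* 1/((1−μ₁)(1−μ₂)) for each fixed point with multipliers μ₁, μ₂ ≠ 1;
* (1+Δ)/(1−Δ)² for each pointwise fixed (−2)-curve.

We multiply the formula by tⁿ, so that the total becomes τₙ. Let Eₙ be the resulting contribution of the fixed points and curves lying in the union of the curves.

Consider an invariant arm of ℓ curves attached to C. Let y be the multiplier along its first curve at the point on C. The two multipliers at a fixed point have product Δ. So the other ℓ fixed points on the arm have multipliers (z⁻¹, Δz), for z = y, Δy, …, Δ^{ℓ−1}y. We have

$$\frac1{(1-z^{-1})(1-\Delta z)}=\frac1{1-\Delta}\Big(\frac1{1-\Delta z}-\frac1{1-z}\Big),$$

so their contributions telescope.

If fⁿ fixes C pointwise, then y = Δ on each arm. For arms of lengths p−1, q−1, r−1, the whole component contributes

$$E^{p,q,r}(\alpha)=\frac{\cot\alpha-\cot p\alpha-\cot q\alpha-\cot r\alpha}{4\sin\alpha}.$$

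In case A with n odd, fⁿ exchanges the two short arms and acts on C as an involution. Its two fixed points on C have multipliers (−1, −Δ), and y = −Δ on the long arm. Summing gives

$$\text{(A)}\qquad E_n=\frac{\tan\alpha+\tan8\alpha}{4\sin\alpha}\quad(n\text{ odd}),\qquad E_n=E^{2,2,8}(\alpha)=\frac{\tan\alpha-\cot8\alpha}{4\sin\alpha}\quad(n\text{ even}).\tag{1}$$

In case B the odd iterates exchange the two A₂ components. At the node of either component, Df² exchanges the two branches, so Df⁴ = −δ²·Id. For 8 | n, each A₂ therefore has three fixed points. One has multipliers (tⁿ,tⁿ), and the other two have multipliers (t⁻ⁿ,t³ⁿ). Hence

$$\text{(B)}\qquad E_n=E^{2,3,5}(\alpha)\quad(n\text{ odd}),\qquad E_n=E^{2,3,5}(\alpha)+\frac{2(\tau_n-1)}{(\tau_n-2)(\tau_n+1)}\quad(8\mid n).\tag{2}$$

Since δ is not a root of unity, this description also shows that, for every n, all components of Fix(fⁿ) on the curves are nondegenerate.

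### 3.3 Counting the other cycles

The fixed points of fⁿ off the curves are isolated. Let νₙ be their number, counted with their positive multiplicities. Let pₙ be the sum of the n-th powers of the roots of S.

The topological Lefschetz number of fⁿ is 2 + pₙ + tr(gⁿ). Each fⁿ-invariant component of the union of the curves contributes 1 plus the trace of gⁿ on its span. Therefore:

* in case A, νₙ = 1 + pₙ + 2cos(nπ/2);
* in case B, νₙ = pₙ − (−1)ⁿ.

Newton's identities give the following values.

| n | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 16 | 18 | 21 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| pₙ | −1 | 1 | 2 | 1 | 4 | 4 | 6 | 1 | 2 | 17 | 22 | 30 |
| νₙ (A) | 0 | 0 | 3 | 4 | 5 | 3 | 7 | 4 | 3 | 20 | 21 | 31 |
| νₙ (B) | 0 | 0 | 3 | 0 | 5 | 3 | 7 | 0 | 3 | 16 | 21 | 31 |

Off the curves there is thus exactly one cycle of period n, and it has multiplicity one, for n = 3, 4, 5, 7 in case A and for n = 3, 7, 16 in case B. In case A there are no points of exact period 1, 2, 6, 8 or 9 off the curves.

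In §3.4 we first treat these cycles and find that none of their multipliers is a root of unity. They then have multiplicity one for every iterate. The equalities

20 = 4 + 16, 21 = 3 + 18, 31 = 3 + 7 + 21

then give exactly one cycle, of multiplicity one, for n = 16, 18 in case A and for n = 21 in case B.

### 3.4 The multipliers

Write the multipliers of the cycle of period n as tⁿμ and tⁿμ⁻¹, and put sₙ = μ + μ⁻¹. Define polynomials C_k by C_k(μ+μ⁻¹) = μᵏ + μ⁻ᵏ. The holomorphic Lefschetz formula becomes

$$s_n=\tau_n-\frac{n}{\tau_n-E_n-\Sigma_n},\qquad \Sigma_n=\sum_{m}\frac{m}{\tau_n-C_{n/m}(s_m)} .\tag{3}$$

Here m runs over the periods of the cycles off the curves that properly divide n.

Formula (3) shows that sₙ is real. It also shows that the trace tⁿsₙ of Dfⁿ is a rational function of δ over ℚ. So the multipliers are algebraic. If |sₙ| < 2, they have modulus 1. If |sₙ| > 2, neither does.

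To prove independence we use McMullen's Galois argument. Take a field automorphism of ℚ̄ sending δ to another root δ′ = e^{2iψ′} of S on the unit circle. It sends tⁿsₙ to e^{inψ′}s′ₙ, where s′ₙ is given by (1)–(3) with ψ′ in place of ψ.

Suppose |s′ₙ| > 2. Then the conjugates of the multipliers μ₁, μ₂ have reciprocal moduli different from 1. A relation μ₁ᵏμ₂ˡ = 1 therefore forces k = l. Then δ^{nk} = 1, so k = 0.

By [M1, Theorem 5.1], a fixed point whose multipliers are algebraic, multiplicatively independent and of modulus 1 is the centre of a Siegel disk. So **the cycle of period n is a Siegel cycle whenever |sₙ| < 2 < |s′ₙ|.**

The solutions in (0°, 90°) of 2cos 2ψ = w₃, w₄, w₅ are, to within 10⁻⁶ degrees,

53.498811°, 68.629875°, 80.307089°.

Substitution in (1)–(3) gives the following tables, with entries accurate to within 0.005.

**Case A:** ψ = 53.498811° and ψ′ = 80.307089°.

| n | τₙ | Eₙ | Σₙ | **sₙ** | τ′ₙ | E′ₙ | Σ′ₙ | **s′ₙ** |
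|---|---|---|---|---|---|---|---|---|
| 3 | −1.885 | 0.068 | 0 | **−0.349** | −0.972 | −0.140 | 0 | **2.633** |
| 4 | −1.658 | −0.317 | 0 | **1.324** | 1.559 | 0.658 | 0 | **−2.877** |
| 5 | −0.087 | −5.626 | 0 | **−0.990** | 1.497 | 0.136 | 0 | **−2.176** |
| 7 | 1.936 | −1.796 | 0 | **0.061** | −1.852 | −0.237 | 0 | **2.482** |
| 16 | −1.438 | −2.958 | 7.988 | **1.035** | −1.814 | 1.418 | −0.102 | **3.297** |
| 18 | −0.909 | −0.934 | 36.704 | **−0.418** | 1.991 | −2.416 | −0.029 | **−2.067** |

**Case B:** ψ = 68.629875° and ψ′ = 53.498811°.

| n | τₙ | Eₙ | Σₙ | **sₙ** | τ′ₙ | E′ₙ | Σ′ₙ | **s′ₙ** |
|---|---|---|---|---|---|---|---|---|
| 3 | −1.799 | −1.075 | 0 | **2.341** | −1.885 | −0.830 | 0 | **0.957** |
| 7 | −1.012 | −14.016 | 0 | **−1.551** | 1.936 | 0.692 | 0 | **−3.690** |
| 16 | 1.901 | −5.502 | 0 | **−0.260** | −1.438 | −3.494 | 0 | **−9.222** |
| 21 | 2.000 | −17.411 | 6.449 | **0.379** | 1.451 | 0.198 | 4.110 | **8.804** |

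Read first the rows with Σₙ = 0. The 3-cycle in case B is a saddle, and all the others are Siegel cycles. None of them has a root of unity as a multiplier, which completes the count in §3.3. Formula (3) therefore applies to the remaining three rows, and these are Siegel cycles too.

Finally, 3+4+5+7+16+18 = 53 and 7+16+21 = 44. The disks can be shrunk to be disjoint. ∎

*A check.* When there is no cycle of exact period n off the curves, τₙ − Eₙ − Σₙ must vanish. Numerically it does, for example for n = 1, 2, 6, 8 in case A and for n = 1, 8 in case B.

## 4. Proof of Theorem 2

Put n = d/2, K = ℚ[x]/(S), K₀ = ℚ(w) and Π(w) = (w²−4)P(w). Order the roots of Π as

w₁ > 2 > w₂ > … > wₙ > −2.

We start from an explicit unimodular lattice, in the spirit of [GM, IT1]. We then twist it by an element that is a norm at every finite place, as in the local–global method of [BF].

**Step 1: an explicit lattice.** On L₀ = ℤ[x]/((x²−1)S) define

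$$(u,v)=\sum_{\Pi(\omega)=0}\frac{(u\bar v+\bar uv)(\omega)}{\Pi'(\omega)} .$$

By Euler's identity this form is even. Also (xⁱ,xʲ) equals 0 for |i−j| ≤ n and 1 for |i−j| = n+1. In the basis 1, x, …, x^{2n+1}, the Gram matrix therefore has zero diagonal blocks and unitriangular off-diagonal blocks. So L₀ is unimodular. Multiplication by x is an isometry.

There is an orthogonal decomposition V = L₀⊗ℚ = K ⊕ V₊ ⊕ V₋, where x acts on the line V± as ±1. The real plane belonging to w₁ is hyperbolic. The sign of the form is (−1)ⁱ on the plane belonging to wᵢ for i ≥ 2. It is −1 on V₊ and (−1)^{n+1} on V₋.

**Step 2: changing the signature.** Choose any set consisting of an even number of the real places w₂, …, wₙ of K₀. By [OM, 71:19], there is β ∈ K₀^× that fails to be a local norm from K exactly at those places. Among w₂, …, wₙ, they are the places where β < 0.

Twist the form on K by β, and then multiply the whole form on V by a sign ε. The new space still contains an x-stable even unimodular lattice L, for the following reason. For almost all primes p, the lattice L₀⊗ℤ_p remains even and unimodular. At each other p, write β = γγ̄ with γ ∈ (K⊗ℚ_p)^×, and use (γ⁻¹,1,1)·(L₀⊗ℤ_p). These local lattices define L.

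We want the plane belonging to δ to be positive and the other n−2 definite planes to be negative. The number of negative signs this requires of β is even exactly when

$$\varepsilon^{\,n-1}(-1)^{\,n+n(n+1)/2-1}=1 .$$

The following choices satisfy this condition.

| d | ε | sign of V₊ | sign of V₋ | signature of L |
|---|---|---|---|---|
| 4 | + | − | − | (3,3) |
| 6 | − | + | − | (4,4) |
| 8 | − | + | + | (5,5) |
| 12 | + | − | − | (3,11) |
| 14 | − | + | − | (4,12) |

**Step 3: removing the extra positive directions.** Let e be a primitive isotropic vector with eigenvalue ±1 in an even unimodular lattice. Then e^⊥/ℤe is even and unimodular, it inherits the isometry, and its signature is smaller by (1,1). Call this *reduction along e*.

The lattice E₈ contains orthogonal copies D and D′ of D₄. Over ℚ each is the negative of a sum of four squares, so each represents every negative rational number. Hence a positive vector of V± can be completed to an isotropic vector by adding an element of D⊗ℚ, or one of D′⊗ℚ.

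* For d = 6 or 14, form L ⊕ E₈ with the identity on E₈. Reduce along an isotropic vector in V₊ ⊕ (D′⊗ℚ). The lattice D survives and is fixed pointwise.
* For d = 8, form L ⊕ E₈ with the involution that is +1 on D′ and −1 on D. This preserves E₈, because the glue group has exponent 2. Reduce along an isotropic vector in V₊ ⊕ (D′⊗ℚ), and then along one in V₋ ⊕ (D⊗ℚ).

We now have signature (3,3) for d = 4, signature (3,11) for d = 6, 8, 12, and signature (3,19) for d = 14. Add copies of E₈ with the identity action to reach signature (3,19).

Call the resulting isometry F. It acts on the negative definite lattice N = K^⊥ with eigenvalues ±1. Its fixed lattice N₊ contains a copy of D₄. If d ≤ 12, this copy can be taken inside a summand E₈ of N₊.

**Step 4: the automorphism.** Choose y ∈ N₊⊗ℝ such that every root orthogonal to y is orthogonal to N₊. Choose a Weyl chamber 𝒞 of N whose closure contains y. The closure of F𝒞 also contains y. So ρF𝒞 = 𝒞 for some product ρ of reflections in roots orthogonal to y.

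The isometry ρF still fixes N₊ pointwise, and it agrees with F on K. Lemma 4 turns it into an automorphism f.

The irreducible root system containing our D₄ is f-invariant. It has type D or E, since type A contains no D₄. By Lemma 5, the corresponding curves lie in a rotation domain of rank 1. Let C be the curve at the trivalent vertex.

Since f\* fixes D₄ pointwise, it acts on this diagram with order at most 2. So f² fixes three points of C, and hence all of C. If the action on the diagram is trivial, the same holds for f. This is the case for d ≤ 12, where the diagram is E₈.

Finally let d = 14, and suppose the action is nontrivial. Then f\* exchanges two orthogonal simple roots. Their difference has norm −4 and lies in N₊^⊥∩N, which spans V₋. But V₋ is spanned by a vector of norm 2ε/Π′(−2) = −1/(2S(−1)). So S(−1) is twice a square. ∎

## 5. Proof of Theorem 3

Let L be the even unimodular lattice of signature (1,9). By Barth and Peters [BP, Theorem 3.4], the automorphism group of a generic Enriques surface is the group of isometries g of L that preserve the positive cone and satisfy g ≡ 1 mod 2L. The entropy of g is the logarithm of its spectral radius λ.

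**Lower bound.** Suppose 1 < λ < 7+4√3. The following are endomorphisms of L:

$$h=\frac{g-1}{2},\qquad u=g^{-1}h^2=\frac{g+g^{-1}-2}{4}.$$

So u₀ = (λ+λ⁻¹−2)/4 is an algebraic integer in (0,3). Its other conjugates lie in (−1,0). Let Q be its minimal polynomial, of degree n. Since |z(z+1)| ≤ 1/4 on [−1,0],

$$1\le |Q(0)Q(-1)|<12\cdot4^{1-n}.$$

Thus there are two possibilities:

* n = 2 and |Q(0)Q(−1)| ≤ 2;
* n = 1 and |Q(0)Q(−1)| ∈ {2, 6}.

Let M = ker Q(u) ⊂ L. It has signature (1,2n−1), and g has finite order on the definite lattice M^⊥.

An eigenvalue z of u on M^⊥ is an algebraic integer with all conjugates in [−1,0]. The norm of z(z+1) then has absolute value less than 1, so z ∈ {0,−1}. Hence h(h+1) = (g²−1)/4 vanishes on M^⊥.

The orthogonal projection of L to M⊗ℚ is M^∨. Therefore h(h+1)M^∨ ⊂ M. It follows that D = |det M| divides

|det(h(h+1)|_M)| = |Q(0)Q(−1)|.

An even lattice of rank 2n satisfies (−1)ⁿ det ≡ 0 or 1 mod 4, and here det M = −D. For n = 2 this rules out D = 1 and D = 2. For n = 1 it forces D = 1. Then M is the hyperbolic plane, whose isometry group is finite. Both cases are contradictory.

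**Sharpness.** Let M = ℤ[√3] with (v,v) = 2·Norm(v), so that M = ⟨2⟩ ⊕ ⟨−6⟩. Let h be multiplication by 3+2√3.

The 3-part of M^∨/M has a generator of norm −2/3, and h acts on it as 0. The 2-part has two orthogonal generators of norm 1/2 mod 2, and h acts on it as −1.

Glue the 3-part to E₆ and the 2-part to A₁⊕A₁. The result is L. Extend h by 0 on E₆ and by −1 on A₁⊕A₁; this preserves the glue. Then g = 1+2h is an isometry congruent to 1 mod 2. It preserves the positive cone and has spectral radius 7+4√3. ∎
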